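\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\sM{{\mathfrak M}}\def\sN{{\mathfrak N}}
\def\dT{{\mathbb T}}\def\dZ{{\mathbb Z}}
\def\cA{{\mathcal A}}\def\cH{{\mathcal H}}\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}\def\cP{{\mathcal P}}\def\cR{{\mathcal R}}
\def\bS{{\mathbf S}}\def\bU{{\mathbf U}}\def\bC{{\mathbf C}}
\def\bK{{\mathbf K}}\def\bN{{\mathbf N}}
\def\tr{\operatorname{tr}}\def\RE{\operatorname{Re}}\def\IM{\operatorname{Im}}
\def\ii{{\mathrm i}}\def\eps{\varepsilon}

\begin{document}
\title{Schur parameters, shorted operators, and weighted logarithmic integrals}
\author{Claude}
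\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Schur class function $\Theta$, the Kre\u{\i}n shorted operator of the
squared defect of its Toeplitz matrix is a product formed from the Schur
parameters. In determinant form this computes $\int\log\det(I-\Theta^*\Theta)$.
We treat the same integral with an arbitrary nonnegative trigonometric
polynomial weight. It is comparable with an explicit sum of Schatten norms of
local expressions in the Schur parameters, with constants independent of the
dimensions. If both spaces are infinite-dimensional, one of the two estimates
carries a boundary term. This is a higher-order Szeg\H{o} theorem for any number
of critical points of any multiplicities, and it corrects Lukic's conjecture.
The original conjecture is proved for operator-valued functions when there is
one critical point or all multiplicities are at most two. Its necessity part is
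shown to fail in general.
\end{abstract}
\maketitle

\section{Introduction}
This section fixes the terminology, reviews earlier results, and explains what
is proved below.

\subsection{Notations}
Hilbert spaces are complex and separable. The Schur class $\bS(\sM,\sN)$ consists
of the analytic functions in the unit disk whose values are contractions from
$\sM$ to $\sN$. We put $D_T=(I-T^*T)^{1/2}$. The singular values of $X$ are
$s(X)=(s_1(X),s_2(X),\dots)$, and $\|X\|_p\in[0,\infty]$ is its Schatten norm.
For a sequence $X=(X_n)$ we write $\|X\|_p^p=\sum_n\|X_n\|_p^p$ and
$(SX)_n=X_{n+1}$. Integrals without limits are taken over the unit circle $\dT$
with respect to normalized Lebesgue measure. The constants $C$, $c$, and those
implied by $\asymp$ depend only on the polynomial $Q$ of Subsection \ref{hos}.
They never depend on $\sM$ or $\sN$.

\subsection{The Schur algorithm}
Put $\cM_\Gamma(X)=\Gamma+D_{\Gamma^*}X(I+\Gamma^*X)^{-1}D_\Gamma$. The
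\emph{associated functions} and the \emph{Schur parameters} of
$\Theta\in\bS(\sM,\sN)$ are determined by $\Theta_0=\Theta$ and
\begin{equation}\label{alg}
\Gamma_n=\Theta_n(0),\qquad \Theta_n=\cM_{\Gamma_n}(z\Theta_{n+1}),
\end{equation}
see \cite{BC}. If $\|\Gamma_n\|<1$ for all $n$, they all act from $\sM$ to $\sN$,
and every such sequence of parameters belongs to exactly one $\Theta$. For $n<0$
we set $\Gamma_n=0$ and $\Theta_n=z^{-n}\Theta$. The central solution with
parameters $\Gamma_0,\dots,\Gamma_{N-1},0,0,\dots$ is denoted by $\Theta^{[N]}$.

By \eqref{alg}, the $k$-th Taylor coefficient of $\Theta_n$ is a universal
noncommutative polynomial in $\Gamma_n,\dots,\Gamma_{n+k}$, their adjoints, and
their defect operators. It has the form
\begin{equation}\label{tay}
D_{\Gamma_n^*}\cdots D_{\Gamma^*_{n+k-1}}\Gamma_{n+k}
D_{\Gamma_{n+k-1}}\cdots D_{\Gamma_n}+\dots,
\end{equation}
where each omitted monomial contains at least three parameters or adjoints,
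one of them $\Gamma_l^*$ with $l<n+k$.

\subsection{Shorted operators and the logarithmic integral}
Let $T_\Theta$ be the lower triangular Toeplitz matrix of $\Theta$, and let
$T_{\Theta,n}$ be its section of order $n+1$. The subscript $\sM$ denotes the
Kre\u{\i}n shorted operator to the first coordinate, regarded as an operator in
$\sM$. Our starting point is the main result of Arlinski\u{\i}'s paper.

\begin{theorem}[\cite{Arl}]\label{arl}
The equality
\[
\bigl(D^2_{T_{\Theta,n}}\bigr)_\sM=D_{\Gamma_0}\cdots D_{\Gamma_{n-1}}
D^2_{\Gamma_n}D_{\Gamma_{n-1}}\cdots D_{\Gamma_0}
\]
holds. These operators decrease strongly to
$(D^2_{T_\Theta})_\sM=\varphi_\Theta(0)^*\varphi_\Theta(0)$, where
$\varphi_\Theta$ is the right defect function of $\Theta$.
\end{theorem}

On $\dT$ define
\[
\gamma_\Theta=-\log\det(I-\Theta^*\Theta):=\sum_{j\ge1}\frac1j\|\Theta\|_{2j}^{2j}
\in[0,\infty].
\]
For matrix functions, the determinant form of Theorem \ref{arl} is the
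Szeg\H{o}--Verblunsky identity
\begin{equation}\label{sz}
-\log\det\bigl(D^2_{T_\Theta}\bigr)_\sM=-\sum_n\log\det D^2_{\Gamma_n}
=\int\gamma_\Theta .
\end{equation}
When the shorted operator is singular, \eqref{sz} reads $\infty=\infty$. It
then fails to distinguish an inner function from one whose logarithmic integral
diverges at a single point. A weight makes this distinction.

\subsection{Higher-order Szeg\H{o} theorems}\label{hos}
Fix distinct $\omega_1,\dots,\omega_\nu\in\dT$, $\nu\ge1$, and positive integers
$m_q$. Put
\begin{gather*}
Q(z)=\prod_q(1-\omega_qz)^{m_q},\qquad Q_q(z)=Q(z)(1-\omega_qz)^{-m_q},\\
m=\sum_q m_q,\qquad M=\max_q m_q,\qquad p_q=2m_q+2,\\
\cH(\Theta)=\int|Q|^2\gamma_\Theta,\qquad
\psi(\Gamma)=\sum_{j>M}\frac1j\|\Gamma\|_{2j}^{2j}.
\end{gather*}
Every nonzero trigonometric polynomial that is nonnegative and has a zero on
$\dT$ is comparable with such a $|Q|^2$. If $\Theta$ is the Schur function of a
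scalar measure $\mu$, then the $\Gamma_n$ are the Verblunsky coefficients of
$\mu$, and $\cH(\Theta)<\infty$ means $\int|Q|^2\log\mu'>-\infty$ \cite{Si}.

For a polynomial $P$ of degree $d$, let $P^\#(z)=z^dP(1/z)$. Set
\[
\cL(\Theta)=\|Q^\#(S)\Gamma\|_2^2+\sum_q\|Q_q^\#(S)\Gamma\|_{p_q}^{p_q}
+\sum_n\psi(\Gamma_n).
\]
After disproving a conjecture of Simon, Lukic \cite{Lu} conjectured that for
scalar functions $\cH(\Theta)<\infty$ is equivalent to $\cL(\Theta)<\infty$.
This form of his conditions is taken from \cite[Theorem 2.1]{BSZ}.

The equivalence holds for $m=1$ (Simon \cite{Si}), for $m=2$ (Simon and
Zlato\v{s} \cite{SZ}), and under the hypothesis $\Gamma\in\ell^4$ (Golinskii
and Zlato\v{s} \cite{GZ}). For $\nu=1$, sufficiency is due to Yan \cite{Y1},
and a proof of necessity is given in Piao's preprint \cite{P2}. Sum rules for
general $Q$ appear in \cite{DK,BSZ}, but their local terms have no evident sign.
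Recently Yan \cite{Y2} showed that Lukic's conditions are not sufficient when
$(m_1,m_2)=(3,3)$, and left the correct conditions undetermined. His example
contradicts the proof of the full conjecture announced in \cite{P1}. For matrix
functions the only weighted result known to us is Rouault's theorem for $m=1$
\cite{Ro}.

\subsection{The goal of this paper}
For a Laurent series $G$, let $\ell_P(G)$ be the coefficient of $z^{\deg P}$ in
$PG$. Define
\begin{gather*}
Y_n=\ell_Q(\Theta_n),\qquad Y_n^q=\ell_{Q_q}(\Theta_n),\qquad n\in\dZ,\\
\cA(\Theta)=\|Y\|_2^2+\sum_q\|Y^q\|_{p_q}^{p_q}+\sum_n\psi(\Gamma_n).
\end{gather*}
Both $\cA$ and $\cL$ are set equal to $\infty$ if some $\|\Gamma_n\|=1$. Thus
$\cA$ is obtained from $\cL$ by replacing $\Gamma_{n+k}$ with the $k$-th Taylor
coefficient \eqref{tay} of $\Theta_n$. Its $n$-th term depends only on
$\Gamma_n,\dots,\Gamma_{n+m}$. We prove the following.
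\begin{enumerate}
\item For every $Q$ we have $\cH\asymp\cA$, provided $\sM$ or $\sN$ is
finite-dimensional. In general $\cA\le C\cH$, and the reverse inequality holds
up to a boundary term (Theorem \ref{main}). To our knowledge this is new even
for scalar functions.
\item If $\nu=1$ or $M\le2$, then $\cH\asymp\cL$ for arbitrary $\sM$ and $\sN$
(Theorem \ref{lin}). For $M=3$ the necessity part of Lukic's conjecture can
fail as well (Example \ref{ex}).
\item For scalar functions, $\cH$ is exactly a sum of squares of local
expressions (Theorem \ref{sos}).
\item If $\cH<\infty$, the shorted operators of Theorem \ref{arl} obey a lower
bound with a sharp exponent (Corollary \ref{short}).
\end{enumerate}
These results extend \eqref{sz} from the weight $1$ to all polynomial weights.
They do not replace the operator identity of Theorem \ref{arl}, which needs no
compactness.

Section \ref{s2} contains identities for finite choice sequences. Sections
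\ref{s3} and \ref{s4} contain the estimates for small parameters, and the main
results are proved in Section \ref{s5}.

Several ideas are borrowed. On the diagonal, the scalar kernel identity in the
proof of Proposition \ref{rule} is the entropy formula of Bessonov and Denisov
\cite{BD}. The conformal invariance of the Dirichlet kernel, which underlies it,
was applied to the Schur recursion by Suragan \cite{Su} in work on the nonlinear
Hausdorff--Young inequality. Lemma \ref{interp} uses Hedberg's maximal function
argument \cite{He}. The combination of step-by-step identities with
semicontinuity in Section \ref{s5} follows \cite{KS,Si}.

\section{Finite choice sequences}\label{s2}
Call $\Gamma=(\Gamma_n)_{n\in\dZ}$ \emph{finite} if $\sM$ and $\sN$ are
finite-dimensional, all $\|\Gamma_n\|<1$, and only finitely many $\Gamma_n$ are
nonzero. In Sections \ref{s2}--\ref{s4} all sequences of parameters are finite.

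Define $\Theta_n$ by \eqref{alg}, starting from $0$ to the right of the support.
Define $F_n$ by $F_{n+1}=z\cM_{\Gamma_n^*}(F_n)$, starting from $0$ to the left
of the support. These functions are analytic in the closed disk and have
supremum norm less than $1$. Put $\gamma=\gamma_{\Theta_n}$ for any $n$ to the
left of the support, and let $\cH_W=\int W\gamma$. Thus $\cH=\cH_{|Q|^2}$.

We use the standard identity
\begin{equation}\label{mob}
I-\cM_\Gamma(X)\cM_\Gamma(X')^*=
D_{\Gamma^*}(I+X\Gamma^*)^{-1}(I-XX'^*)(I+\Gamma X'^*)^{-1}D_{\Gamma^*}.
\end{equation}
With $a_n=\tr\log(I+z\Theta_{n+1}\Gamma_n^*)-\log\det D_{\Gamma_n}$, it gives
\begin{equation}\label{step}
\gamma_{\Theta_n}=\gamma_{\Theta_{n+1}}+2\RE a_n\quad\text{on }\dT .
\end{equation}
Hence $\gamma=2\RE\Lambda$, where $\Lambda=\sum_na_n$.

On tensors introduce the sesquilinear form
\[
[X_1\otimes\dots\otimes X_j,\,X_1'\otimes\dots\otimes X_j']
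=\tr(X_1X_1'^*\cdots X_jX_j'^*).
\]
For a polynomial $P$ put
\[
T_n^{j,k}(P)=\ell_P\bigl(z^k\Theta_n^{\otimes j}\bigr),\qquad 0\le k<j.
\]
In particular, $T_n^{1,0}(P)=\ell_P(\Theta_n)$.

\begin{proposition}\label{rule}
For every polynomial $P$,
\[
\cH_{|P|^2}=\sum_{n\in\dZ}\sum_{j\ge1}\sum_{k=0}^{j-1}\frac1j
\bigl[T_n^{j,k}(P),T_n^{j,k}(P)\bigr].
\]
\end{proposition}
\begin{proof}
Let $h_n=-\tr\log(I-\Theta_n(z)\Theta_n(\zeta)^*)$. Let $h_n^+$ be the same
expression with $z\bar\zeta\,\Theta_n(z)\Theta_n(\zeta)^*$ in place of
$\Theta_n(z)\Theta_n(\zeta)^*$. By \eqref{mob},
$h_n=h_{n+1}^++a_n(z)+\overline{a_n(\zeta)}$. Sum over $n$ and divide by
$1-z\bar\zeta$. This gives
\[
\frac{\Lambda(z)+\overline{\Lambda(\zeta)}}{1-z\bar\zeta}
=\sum_n\sum_{j\ge1}\sum_{k=0}^{j-1}\frac{(z\bar\zeta)^k}{j}
\bigl[\Theta_n(z)^{\otimes j},\Theta_n(\zeta)^{\otimes j}\bigr],
\]
locally uniformly in the bidisk. By Cauchy's formula the left side equals
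$\int\gamma(u)(1-z\bar u)^{-1}(1-\bar\zeta u)^{-1}$. Apply $\ell_P$ in $z$ and
its complex conjugate in $\zeta$, using
$\ell_P((1-z\bar u)^{-1})=\bar u^{\deg P}P(u)$.
\end{proof}

For scalar functions every term of this sum is nonnegative. For matrices the form
is indefinite when $j\ge2$, and Section \ref{s4} is needed to overcome this.

Let $d=\deg P$. Write $P\Theta_n=\Pi_n^P+z^dR_n^P$, where $\Pi_n^P$ is a
polynomial of degree less than $d$ and $R_n^P$ is analytic.

\begin{proposition}\label{rem}
For $|\lambda|<1$,
\[
R_n^P(\lambda)=\ell_P(\Theta_n)+\sum_{r\ge1}\sum_{j\ge1}\sum_{k=0}^{j-1}
\lambda^{j-k}\,\Phi_{r,j}\bigl(T_{n+r}^{j,k}(P)\bigr).
\]
Here
$\Phi_{r,j}(X_1\otimes\dots\otimes X_j)=(-1)^{j-1}A_rX_1J_rX_2\cdots J_rX_jB_r$,
where $A_r,B_r,J_r$ are contractions depending on $n$ and $\lambda$, and
$\|A_r\|\le|\lambda|^{r-1}$.
\end{proposition}
\begin{proof}
Put $\Phi_1=\cM_{\Gamma_n}$ and
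$\Phi_{r+1}(X)=\Phi_r(\lambda\cM_{\Gamma_{n+r}}(X))$. Then
\[
\Phi_r(X)=\Phi_r(0)+A_rX(I+J_rX)^{-1}B_r,
\]
where $\left[\begin{smallmatrix}\Phi_r(0)&A_r\\B_r&-J_r\end{smallmatrix}\right]$
is a Redheffer product \cite{FF}. This matrix is analytic for $|\lambda|\le1$.
It is unitary for $|\lambda|=1$, because its factors are. Moreover,
$A_{r+1}=\lambda A_r(I+\lambda\Gamma_{n+r}J_r)^{-1}D_{\Gamma_{n+r}^*}$. The norm
bounds now follow from the maximum principle. The $\Phi_{r,j}$ are the
homogeneous parts of $\Phi_r$.

The functional $\cR(G)=\sum_{r\ge1}\lambda^r\ell_P(z^{-r}G)$ annihilates
constants and satisfies
\[
\cR(z^jG)=\lambda^j\cR(G)+\sum_{k=0}^{j-1}\lambda^{j-k}\ell_P(z^kG).
\]
Since $\Phi_r(\lambda\Theta_{n+r})=\Phi_{r+1}(z\Theta_{n+r+1})$, we obtain
\[
\cR(\Phi_r(z\Theta_{n+r}))-\cR(\Phi_{r+1}(z\Theta_{n+r+1}))
=\sum_{j,k}\lambda^{j-k}\Phi_{r,j}(T_{n+r}^{j,k}(P)).
\]
Sum over $r$, and note that $R_n^P(\lambda)=\ell_P(\Theta_n)+\cR(\Theta_n)$.
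\end{proof}

Applying $\ell_P$ to $z^{-1}\Theta_n=z^{-1}\Phi_1(z\Theta_{n+1})$ also gives, for
$\omega\in\dT$,
\begin{equation}\label{rec}
\ell_{(1-\omega z)P}(\Theta_n)+\omega\ell_P(\Theta_n)
=D_{\Gamma_n^*}\ell_P(\Theta_{n+1})D_{\Gamma_n}
+\sum_{j\ge2}\Phi_{1,j}\bigl(T_{n+1}^{j,j-1}(P)\bigr).
\end{equation}

Next we isolate the dependence of $\gamma$ on a single parameter. Put
\[
\bU_n=\begin{bmatrix}\Gamma_n&D_{\Gamma_n^*}\\-D_{\Gamma_n}&\Gamma_n^*\end{bmatrix},
\quad
\bK_n=\begin{bmatrix}F_n&0\\0&z\Theta_{n+1}\end{bmatrix}\bU_n,\quad
\bC_n=2(I+\bK_n)^{-1}-I.
\]
The matrix $\bU_n$ is unitary. Hence $\bC_n$ is analytic in the closed disk,
$\RE\bC_n>0$, and $\bC_n(0)=I$.

\begin{proposition}\label{one}
On $\dT$, the function $\gamma-2\log|\det(I+\bK_n)|+\log\det D^2_{\Gamma_n}$ does
not depend on $\Gamma_n$.
\end{proposition}
\begin{proof}
The two Schur complements of $I+\bK_k$ give
\begin{align*}
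\det(I+\bK_k)&=\det(I+F_k\Theta_k)\det(I+z\Theta_{k+1}\Gamma_k^*)\\
&=\det(I+F_k\Gamma_k)\det(I+F_{k+1}\Theta_{k+1}).
\end{align*}
Multiplying the second equality over $k<n$, we find
\[
\prod_{k\le n}\det(I+z\Theta_{k+1}\Gamma_k^*)
=\det(I+\bK_n)\prod_{k<n}\det(I+F_k\Gamma_k).
\]
Neither the last product nor the $a_k$ with $k>n$ involve $\Gamma_n$.
\end{proof}

\begin{corollary}\label{large}
Let $0<\eta<1$. Let $\Gamma'$ be obtained from $\Gamma$ by replacing every
singular value $s>\eta$ of every $\Gamma_n$ by $0$. Let $\kappa$ be the sum of
$-\log(1-s^2)$ over these singular values. Then
$\cH(\Gamma)\asymp\cH(\Gamma')+\kappa$, with constants depending only on $Q$
and $\eta$.
\end{corollary}
\begin{proof}
Removing one singular value multiplies $\bU_n$ on the right by at most two
unitaries $I+(e^{\ii\alpha}-1)\xi\xi^*$ with $\|\xi\|=1$. Each of them multiplies
$\det(I+\bK_n)$ by
\[
e^{\ii\alpha/2}\bigl(\cos\tfrac\alpha2-\ii\sin\tfrac\alpha2\,
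(\bC_n(z)\xi,\xi)\bigr).
\]
This function equals $1$ at the origin and takes values in a half-plane whose
boundary contains $0$. The imaginary part of its logarithm is thus bounded by
$\pi$. Hence the real part has mean zero and $L^2$ norm at most $\pi$.

At most $\kappa/\eta^2$ singular values are removed. By Proposition \ref{one},
\[
\gamma=\gamma'+\kappa+h,\qquad \int h=0,\qquad \|h\|_{L^2}\le4\pi\kappa/\eta^2.
\]
So $|\cH(\Gamma)-\cH(\Gamma')|\le C_\eta\kappa$. Choose $\delta>0$ so that
$\{|Q|<\delta\}$ has measure at most $(\eta^2/16\pi)^2$. Since $\gamma'\ge0$, the
integral of $\gamma$ over $\{|Q|\ge\delta\}$ is at least $\kappa/2$. Therefore
$\kappa\le2\delta^{-2}\cH(\Gamma)$.
\end{proof}

\section{Majorization for small parameters}\label{s3}
For a nonincreasing sequence $x=(x(i))_{i\ge1}$ of nonnegative numbers, write
$X\prec x$ if $\sum_{i\le r}s_i(X)\le\sum_{i\le r}x(i)$ for all $r$. Operations
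on such sequences are termwise. By the inequalities of Ky Fan and Horn \cite{Bh},
the relations $X\prec x$ and $X'\prec x'$ imply
\[
X+X'\prec x+x',\qquad XJX'\prec\|J\|xx',\qquad \|X\|_p\le\|x\|_p\quad(p\ge1).
\]
For a tensor, $T\prec x$ means that $T$ is a sum of tensors
$X_1\otimes\dots\otimes X_j$ with $X_l\prec x_l$, and that the sum of the products
$x_1\cdots x_j$ is at most $x$. If $T\prec x$ and $T'\prec x'$, then
\begin{equation}\label{tens}
|[T,T']|\le\sum_ix(i)x'(i),\qquad \Phi_{r,j}(T)\prec|\lambda|^{r-1}x.
\end{equation}

For a family $x=(x_n(i))$, norms are taken in both indices. Put
\[
\hat x_n(i)=\sup_{0<\eps\le1}\eps\sum_{r\ge0}(1-\eps)^rx_{n+r}(i),\qquad
x_n^\star(i)=\frac1i\sum_{l\le i}\hat x_n(l).
\]
If $X\prec\hat x_n$, then $s_i(X)\le x_n^\star(i)$. The maximal theorem and
Hardy's inequality give $\|x^\star\|_p\le C_p\|x\|_p$ for $1<p\le\infty$.

In this section and the next, $\sup_n\|\Gamma_n\|\le\eta$, where $\eta$ is
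sufficiently small in terms of $Q$. We put $\vartheta=\eta^{1/(m+1)}$. Expand the
defect operators in \eqref{tay}. For $k\le m$, the $k$-th Taylor coefficient of
$\Theta_n$ then equals $\Gamma_{n+k}$ plus an absolutely convergent power series
in $\Gamma_n,\dots,\Gamma_{n+k}$ and their adjoints. All terms of this series
have degree at least three.

Let
\[
f_n=\frac{\Pi_n^Q}{Q}=\sum_q\sum_{k=1}^{m_q}\frac{b_{q,k}(n)}{(1-\omega_qz)^k},
\qquad\text{so that}\qquad \Theta_n=f_n+z^mY_n+O(z^{m+1}).
\]
The matrices $b_{q,k}(n)$ and $Y_n$ have norms at most $C\eta$. Define
\[
\beta_n=\sum_{q,k}s(b_{q,k}(n))^{(m_q+1)/k},\qquad e_n=\beta_n+s(Y_n),\qquad
E=\|e\|_2^2<\infty.
\]
When $q$ is fixed, we abbreviate $p=p_q$ and $x_n=e_n^{1/(m_q+1)}$. Then
$\|x\|_p^p=E$ and $\|x\|_\infty\le C\vartheta$.

Observe that $\ell_P(G)=0$ whenever $G$ is rational, $G(\infty)=0$, and $PG$ is a
polynomial. Consequently, for $1\le k\le m_q$ and $P=(1-\omega_qz)^{k-1}Q_q$,
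\begin{equation}\label{tri}
\ell_P(\Theta_n)\ \text{is a fixed linear combination of the }b_{q,l}(n),\ l\ge k.
\end{equation}
In particular, $Y_n^q\prec Cx_n$.

\begin{lemma}\label{dom}
For $j\ge2$ and $0\le k<j$,
\[
T_n^{j,k}(Q)\prec C4^{-j}(\beta_n+\eta e_n),\qquad
T_n^{j,k}(Q_q)\prec C4^{-j}\vartheta x_n .
\]
\end{lemma}
\begin{proof}
Let $P$ be $Q$ or $Q_q$. Replacing $\Theta_n$ by $f_n$ changes $T_n^{j,k}(P)$ only
if $P=Q$ and $k=0$. In that case the change is a sum of $j$ tensors, each with one
factor $Y_n$ and $j-1$ factors $\Gamma_n$. It is $\prec j\eta^{j-1}e_n$.

The tensor $\ell_P(z^kf_n^{\otimes j})$ is a combination of $m^j$ products
$b_{q_1,k_1}\otimes\dots\otimes b_{q_j,k_j}$. Their coefficients are
$\ell_P\bigl(z^k\prod_l(1-\omega_{q_l}z)^{-k_l}\bigr)=O(C^j)$. By the observation
above, a coefficient vanishes unless, for some $q'$, the sum
$\sum_{q_l=q'}k_l$ exceeds the multiplicity of the factor $1-\omega_{q'}z$ in $P$.

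Suppose this multiplicity is $m_{q'}$. Since
$s(b_{q',k_l})\le\beta_n^{k_l/(m_{q'}+1)}$, we can select at most $m+1$ factors
whose singular values have product at most $\beta_n$. We bound the remaining
factors by $C\eta$. This proves the first assertion. It also covers the case
$P=Q_q$, $q'\ne q$, because $\beta_n\le C\vartheta x_n$.

If $P=Q_q$ and $q'=q$, one factor is $\prec x_n$ and the other $j-1$ are bounded by
$C\eta$. In all cases the powers of $\eta$ absorb $C^j$.
\end{proof}

Proposition \ref{rule} and \eqref{tens} now yield
\begin{equation}\label{HY}
\bigl|\cH-\|Y\|_2^2\bigr|\le C\|\beta\|_2^2+C\eta^2E .
\end{equation}
Let $\lambda=(1-\eps)\bar\omega_q$ with $0<\eps\le1/2$. Then
$|Q_q(\lambda)|\ge c$ and $|Q(\lambda)|\ge c\eps^{m_q}$. Proposition \ref{rem},
applied to $Q$ and to $Q_q$, gives
\begin{equation}\label{val}
\Theta_n(\lambda)-f_n(\lambda)\prec C\eps^{-m_q-1}\hat e_n,\qquad
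\Theta_n(\lambda)\prec C\eta+C\eps^{-1}\hat y_n .
\end{equation}
Here $y$ is any family such that $T_n^{j,k}(Q_q)\prec C4^{-j}y_n$ for all $n$ and
all $0\le k<j$. For instance, one may take $y_n=s(Y_n^q)+\vartheta x_n$.

\begin{lemma}\label{interp}
For every $\delta>0$ there is $C_\delta$ such that, for $\eta$ small in terms of
$\delta$,
\[
\|\beta\|_2^2\le\delta E+C_\delta\sum_q\|Y^q\|_{p_q}^{p_q}.
\]
\end{lemma}
\begin{proof}
Fix $q$ and take $y_n=s(Y_n^q)+\vartheta x_n$. Let
$\lambda_l=(1-l\eps)\bar\omega_q$ for $1\le l\le m_q$, where $m_q\eps\le1/2$. Then
\[
f_n(\lambda_l)=\sum_k(l\eps)^{-k}b_{q,k}(n)+O(\eta).
\]
Invert the Vandermonde matrix $(l^{-k})$ and use \eqref{val}. We get
\[
s_i(b_{q,k}(n))\le C\eps^k\bigl(\eta+\eps^{-1}y_n^\star(i)
+\eps^{-m_q-1}e_n^\star(i)\bigr).
\]
Let $K\ge1$. For each pair $(n,i)$ choose $\eps=Ke_n^\star(i)^{1/(m_q+1)}$. This is
admissible when $\eta$ is small in terms of $K$. If $e_n^\star(i)=0$, the left side
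vanishes. H\"older's inequality gives
\[
\|b_{q,k}\|_{p/k}\le C(\eta K^k+K^{-1})E^{k/p}
+CK^{k-1}E^{(k-1)/p}\bigl(\|Y^q\|_p+\vartheta E^{1/p}\bigr).
\]
Take $K$ large and then $\eta$ small. The assertion follows from Young's
inequality and $\|\beta\|_2^2\le C\sum_{q,k}\|b_{q,k}\|_{p_q/k}^{p_q/k}$.
\end{proof}

\section{A variational estimate}\label{s4}
It remains to control $Y^q$ by $\cH$. We do this by varying the parameters and
using $\cH_W\ge0$ for $W\ge0$.

Fix $q$. Write $P=Q_q$, $d=\deg P$, $\omega=\omega_q$, and
$z=\bar\omega e^{\ii\theta}$ with $|\theta|\le\pi$. For $K\ge3$ and
$0<\sigma\le1/2$ put
\[
\phi=\frac1{\log K}\int_{\sigma/K}^{\sigma}\mathbf 1_{\{|\theta|<t\}}\frac{dt}t,
\qquad g=|P|^2\phi .
\]
Then $0\le\phi\le1$, $\phi=1$ for $|\theta|\le\sigma/K$, and
$\|\phi\|_{L^1}\le\sigma/\log K$.

\begin{lemma}\label{weight}
Let $G$ be a scalar function, analytic in the closed disk, with $\RE G\ge0$ and
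$G(0)$ real. For $\sigma\le\eps\le1/2$ and $\lambda=(1-\eps)\bar\omega$,
\[
\Bigl|\int g\IM G\Bigr|\le\frac{C\eps}{\log K}\,|G(\lambda)|.
\]
\end{lemma}
\begin{proof}
Let $\cP$ be the Poisson kernel at $\lambda$, and let a tilde denote the conjugate
function. We have $\int g\IM G=-\int\tilde g\RE G$ and
$\IM G(\lambda)=-\int\tilde\cP\RE G$. So it suffices to prove
\[
\bigl|\tilde g-\|g\|_{L^1}\tilde\cP\bigr|\le C\eps\cP/\log K .
\]
The conjugate function of $\mathbf 1_{\{|\theta|<t\}}$ has modulus
$\frac1\pi\log\bigl|\frac{1+\tau}{1-\tau}\bigr|$, where
$\tau=\tan\frac t2/\tan\frac{|\theta|}2$. This modulus is integrable on
$(0,\infty)$ against $d\tau/\tau$, and $dt/t\le d\tau/\tau$. Hence
$|\tilde\phi|\le C/\log K$. Since $|P|^2$ is smooth,
$|\tilde g-|P|^2\tilde\phi|\le C\|\phi\|_{L^1}$. Thus $|\tilde g|\le C/\log K$.

This settles the range $|\theta|\le2\eps$, where $|\tilde\cP|\le C/\eps$ and
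$\eps\cP\ge c$. For $|\theta|>2\eps$, both $\tilde g$ and
$\|g\|_{L^1}\tilde\cP$ differ from $\|g\|_{L^1}\cot\frac\theta2$ by at most
$C\|g\|_{L^1}\eps/\theta^2$, while $\cP\ge c\eps/\theta^2$.
\end{proof}

\begin{proposition}\label{var}
For every $\delta>0$ there is $C_\delta$ such that, for $\eta$ small in terms of
$\delta$,
\[
\|Y^q\|_p^p\le\delta E+C_\delta\cH .
\]
\end{proposition}
\begin{proof}
\emph{Step 1.} Put $Z=P^\#(S)^*Y^q$. Then $\|Z\|_p^p\le CE$ and
$\|Z\|_\infty\le C\eta$.

We have $\ell_{(1-\omega z)P}(\Theta_n)\prec Cx_n^2$. This follows from
\eqref{tri} if $m_q>1$, and from $Y_n\prec e_n$ if $m_q=1$. By \eqref{rec} and
Lemma \ref{dom},
\[
Y^q_{n+1}-\omega Y_n^q\prec C\vartheta(x_n+x_{n+1}).
\]
The Laurent polynomial $P^\#(S)^*-\overline{P^\#(\omega)}$ in $S$ is divisible by
$S-\omega$, and $P^\#(\omega)\ne0$. Therefore
\begin{equation}\label{YZ}
\|Y^q\|_p\le C\|Z\|_p+C\vartheta E^{1/p}.
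\end{equation}

\emph{Step 2.} Let $0<\sigma<\|Z\|_\infty$. Obtain $Z_n^\sigma$ from $Z_n$ by
keeping only the singular values greater than $\sigma$. For a constant
$0<c_0\le1$ and $0\le t\le1$, put
\begin{gather*}
\Gamma^t=\Gamma-tc_0Z^\sigma,\qquad v_n=\sum_{l=0}^ds(Z^\sigma_{n+l}),\qquad
w_n=x_n+\sum_{l=0}^ds(Z_{n+l}).
\end{gather*}
Then $\|\Gamma^t\|_\infty\le C\eta$, $\|w\|_p^p\le CE$, and
$\|w\|_\infty\le C\vartheta$.

Pass from $\Gamma$ to $\Gamma^t$. For $k\le d$, the $k$-th Taylor coefficient of
$\Theta_n$ decreases by $tc_0Z^\sigma_{n+k}$ plus a matrix $\prec Cc_0\eta v_n$.
Hence the change of $T_n^{j,k}(P)$ is $\prec Cc_04^{-j}v_n$. Also, $Y_n^q$
decreases by $tc_0(P^\#(S)Z^\sigma)_n$ plus a matrix $\prec Cc_0\eta v_n$.
Proposition \ref{rule}, Lemma \ref{dom}, and \eqref{tens} give
\begin{equation}\label{gain}
\cH_{|P|^2}(\Gamma)-\cH_{|P|^2}(\Gamma^1)\ge(2c_0-Cc_0^2)\|Z^\sigma\|_2^2
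-C\vartheta\sum_{n,i}x_n(i)v_n(i).
\end{equation}
Fix $c_0$ so that $2c_0-Cc_0^2\ge c_0$. Note also that the second relation in
\eqref{val} holds for every $\Gamma^t$ with $y=w$.

\emph{Step 3.} We claim that
\begin{equation}\label{loss}
\Bigl|\frac d{dt}\cH_g(\Gamma^t)\Bigr|\le\frac C{\log K}
\sum_{n,i}\bigl(\sigma+w^\star_{n+1}(i)\bigr)s_i(Z_n^\sigma).
\end{equation}
In this step $\Theta_n$, $F_n$, $\bU_n$, $\bK_n$, and $\bC_n$ refer to $\Gamma^t$.
The matrix $\Omega_n=\bU_n^*\frac d{dt}\bU_n$ is anti-Hermitian, and
$\Omega_n\prec Cs(Z_n^\sigma)$. Since
$(I+\bK_n)^{-1}\bK_n=\frac12(I-\bC_n)$, Proposition \ref{one} gives
\[
\frac d{dt}\cH_g=-\sum_n\tr(\ii\Omega_n\bN_n)
-\|g\|_{L^1}\sum_n\frac d{dt}\log\det D^2_{\Gamma_n^t},
\qquad \bN_n=\int g\IM\bC_n .
\]
The second term is at most $C\sigma\|Z^\sigma\|_1/\log K$ in modulus.

To estimate $\bN_n$, fix $i$. Take $\eps=\sigma+C_1w^\star_{n+1}(i)$ and
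$\lambda=(1-\eps)\bar\omega$. If $C_1$ is large and $\eta$ is small, then
$\eps\le1/2$, and \eqref{val} gives $s_i(\Theta_{n+1}(\lambda))\le1/8$. So, up to
a matrix of rank less than $i$, the matrix $\bK_n(\lambda)$ is within $1/4$ of the
nilpotent contraction
\[
\begin{bmatrix}0&F_n(\lambda)D_{(\Gamma_n^t)^*}\\0&0\end{bmatrix}.
\]
Hence $\bC_n(\lambda)$ is the sum of a matrix of norm at most $9$ and a matrix of
rank less than $i$.

Apply Lemma \ref{weight} to $G=(\bC_n\xi,\xi)$. We find that
$|(\bN_n\xi,\xi)|\le C\eps\|\xi\|^2/\log K$ for all $\xi$ in a subspace of
codimension less than $i$. Since $\bN_n$ is Hermitian, the minimax principle gives
$s_{2i-1}(\bN_n)\le C\eps/\log K$. Now \eqref{loss} follows from
\[
|\tr(\Omega_n\bN_n)|\le C\sum_is_i(\bN_n)s_i(Z_n^\sigma)
\le2C\sum_is_{2i-1}(\bN_n)s_i(Z_n^\sigma).
\]

\emph{Step 4.} The weight $W_\sigma=|P|^2-g$ satisfies
$0\le W_\sigma\le|P|^2\mathbf 1_{\{|\theta|>\sigma/K\}}$. Since
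$\cH_{W_\sigma}(\Gamma^1)\ge0$, the left side of \eqref{gain} is at most
$\cH_{W_\sigma}(\Gamma)+|\cH_g(\Gamma)-\cH_g(\Gamma^1)|$. Thus
\begin{align*}
c_0\|Z^\sigma\|_2^2\le{}&\cH_{W_\sigma}(\Gamma)+C\vartheta\sum_{n,i}x_n(i)v_n(i)\\
&+\frac C{\log K}\sum_{n,i}\bigl(\sigma+w^\star_{n+1}(i)\bigr)s_i(Z_n^\sigma).
\end{align*}
Multiply by $\sigma^{p-3}$ and integrate over $0<\sigma<\|Z\|_\infty$. The left
side becomes $c_0\|Z\|_p^p/(p-2)$. On the right, use
\[
\int\sigma^{p-3}W_\sigma\,d\sigma\le CK^{2m_q}|Q|^2,\qquad
\int\sigma^{p-3}s_i(Z_n^\sigma)\,d\sigma=\frac{s_i(Z_n)^{p-1}}{p-2},
\]
together with H\"older's inequality. We obtain
\[
\|Z\|_p^p\le CK^{2m_q}\cH+C\bigl(\vartheta+1/\log K\bigr)E ,
\]
where $C$ does not depend on $K$. Take $K$ large and $\eta$ small, and apply
\eqref{YZ}.
\end{proof}

\section{Main results}\label{s5}
\subsection{Schur parameters and the weighted logarithmic integral}
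\begin{proposition}\label{fin}
For finite sequences, $\cH\asymp\cA$.
\end{proposition}
\begin{proof}
First let $\sup_n\|\Gamma_n\|\le\eta$. By \eqref{HY}, $\cH\le CE$ and
\[
E\le2\|Y\|_2^2+2\|\beta\|_2^2\le2\cH+C\|\beta\|_2^2+C\eta^2E.
\]
Apply Lemma \ref{interp} and then Proposition \ref{var}. For a suitable
$\eta=\eta(Q)$ we get $E\le C\cH+E/2$. Thus $\cH\asymp E$.

Lemma \ref{interp} also gives $E\le C\cA$. Conversely, $Y_n^q\prec Cx_n$ and
$\Gamma_n=f_n(0)\prec Ce_n^{1/(M+1)}$ give $\cA\le CE$.

Now let $\Gamma$ be any finite sequence. Take $\Gamma'$ and $\kappa$ from
Corollary \ref{large}, with this $\eta$. Let $r_n$ be the rank of
$\Gamma_n-\Gamma_n'$, so that $\sum r_n\le C\kappa$. By \eqref{tay}, passing to
$\Gamma'$ changes $Y_n$ and $Y_n^q$ by matrices of norm at most $C$ and rank at
most $C(r_n+\dots+r_{n+m})$. Moreover,
$\sum_n(\psi(\Gamma_n)-\psi(\Gamma_n'))\asymp\kappa$. Hence
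\[
\cA(\Gamma)\asymp\cA(\Gamma')+\kappa\asymp\cH(\Gamma')+\kappa\asymp\cH(\Gamma).
\qedhere
\]
\end{proof}

Let $\pi_k$ and $\pi_k'$ be finite rank projections increasing to the identity in
$\sN$ and $\sM$, respectively.

\begin{lemma}\label{lim}
{\rm(a)} If the Taylor coefficients of Schur functions $\Theta^{(l)}$ converge
weakly to those of $\Theta$, then $\cH(\Theta)\le\liminf_l\cH(\Theta^{(l)})$.

{\rm(b)} If $\sM$ and $\sN$ are finite-dimensional, all $\|\Gamma_n\|<1$, and
$\Gamma_n\to0$, then $\cH(\Theta^{[N]})\to\cH(\Theta)$.
\end{lemma}
\begin{proof}
(a) Since $\cH(\pi_k\Theta\pi_k')$ increases to $\cH(\Theta)$, it suffices to
treat matrix functions. For these, $\cH$ is convex. By Fatou's lemma it is lower
semicontinuous in the norm of $L^2$, and hence also weakly.

(b) Identity \eqref{step} holds a.e.\ for $\Theta$. Therefore
\[
\cH(\Theta)\ge\sum_{n<N}\int2|Q|^2\RE a_n.
\]
The $n$-th term is a continuous function of $\Gamma_n,\dots,\Gamma_{n+m}$ that
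vanishes at the origin. So the sum equals $\cH(\Theta^{[N]})+o(1)$. Combine this
with (a).
\end{proof}

\begin{theorem}\label{main}
There is a constant $C$, depending only on $Q$, such that for all $\sM$, $\sN$,
and $\Theta\in\bS(\sM,\sN)$,
\[
\cA(\Theta)\le C\cH(\Theta),\qquad
\cH(\Theta)\le C\cA(\Theta)+C\liminf_{N\to\infty}\sum_{l=0}^{m-1}\|\Gamma_{N+l}\|_2^2 .
\]
If $\sM$ or $\sN$ is finite-dimensional, then $\cH(\Theta)\asymp\cA(\Theta)$, with
constants independent of the dimensions.
\end{theorem}
\begin{proof}
Suppose $\cH(\Theta)<\infty$, and put $\Theta^{(k)}=(1-1/k)\pi_k\Theta\pi_k'$. This
is a matrix function of supremum norm less than $1$. Integrating \eqref{step}
shows that its parameters are square summable. By Proposition \ref{fin}, Lemma
\ref{lim}(b), and Fatou's lemma,
\[
\cA(\Theta^{(k)})\le C\cH(\Theta^{(k)})\le C\cH(\Theta).
\]
Because of the term $\psi$, the parameters of all the $\Theta^{(k)}$ have norms at
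most some $r<1$.

The Taylor coefficients of $\Theta^{(k)}$ converge to those of $\Theta$ strongly,
together with their adjoints. Suppose the same is true of $\Theta_n^{(k)}$. Then
$\|\Gamma_n\|\le r$, and the defect operators and their inverses converge strongly.
Solving \eqref{alg} gives the same convergence for $\Theta_{n+1}^{(k)}$, so by
induction it holds for every $n$. Schatten norms are lower semicontinuous. Hence
$\cA(\Theta)\le C\cH(\Theta)$.

Conversely, suppose $\cA(\Theta)<\infty$. Then all $\|\Gamma_n\|<1$. Formula
\eqref{tay}, applied to $Y_{n-m}$, shows by induction that every $\Gamma_n$ is
Hilbert--Schmidt. It also gives
\[
\cA(\Theta^{[N+m]})\le\cA(\Theta)+C\sum_{l=0}^{m-1}\|\Gamma_{N+l}\|_2^2 .
\]
Replace the finitely many nonzero parameters of $\Theta^{[N+m]}$ by
$\pi_k\Gamma_n\pi_k'$. These converge to $\Gamma_n$ in the Hilbert--Schmidt norm,
so the values of $\cA$ converge. Proposition \ref{fin} and Lemma \ref{lim}(a) give
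$\cH(\Theta^{[N+m]})\le C\cA(\Theta^{[N+m]})$. Let $N\to\infty$ and apply Lemma
\ref{lim}(a) once more.

Finally, $\cA(\Theta)<\infty$ implies $\|\Gamma_n\|\to0$. If one of the spaces is
finite-dimensional, then $\|\Gamma_n\|_2\to0$ as well.
\end{proof}

\begin{remark}
We have not proved that the boundary term can always be dropped when both spaces
are infinite-dimensional. The next theorem removes it when $\nu=1$ or $M\le2$.
\end{remark}

\subsection{Linear conditions}
\begin{theorem}\label{lin}
If $\nu=1$ or $M\le2$, then $\cH(\Theta)\asymp\cL(\Theta)$ for all $\sM$, $\sN$,
and $\Theta\in\bS(\sM,\sN)$. In particular, $\int|1-z|^{2m}\gamma_\Theta<\infty$
if and only if all $\|\Gamma_n\|<1$ and
\[
\sum_n\bigl(\|((S-1)^m\Gamma)_n\|_2^2+\|\Gamma_n\|_{2m+2}^{2m+2}\bigr)<\infty .
\]
\end{theorem}
\begin{proof}
We first show that $\cL\asymp\cA$ for finite sequences with small $\eta$.

Let $M\le2$. The differences $Y_n-(Q^\#(S)\Gamma)_n$ and
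$Y_n^q-(Q_q^\#(S)\Gamma)_n$ are
$\prec C\bigl(\sum_{l=0}^ms(\Gamma_{n+l})\bigr)^3$. They are uniformly bounded, and
the sum of their squared Hilbert--Schmidt norms is at most
$C\|\Gamma\|_6^6\le C\sum\psi(\Gamma_n)$. The claim follows.

Let $\nu=1$. After a rotation, $\omega_1=1$. Put $\Delta=S-1$ and
$X_n^k=\ell_{(1-z)^k}(\Theta_n)$. Then $X^0=Y^1=\Gamma$ and $X^m=Y$. The Euler
transform gives $\Theta_n=\sum_lX_n^l\,z^l(1-z)^{-l-1}$ as a formal series.
Therefore
\[
T_n^{j,j-1}\bigl((1-z)^k\bigr)=\sum_{l_1+\dots+l_j+j=k+1}
X_n^{l_1}\otimes\dots\otimes X_n^{l_j}.
\]
Regard $X_n^k$ as a power series in the variables $(\Delta^l\Gamma)_n$, $l\le k$,
and their adjoints. Give these variables the weight $l+1$. The linear part of
$X_n^k$ is $(\Delta^k\Gamma)_n$.

We claim that all terms of $X_n^k$ have weight at least $k+1$. Indeed, by
\eqref{rec}, $X^{k+1}-\Delta X^k$ consists of products of the shifted $X^l$ of total
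weight at least $k+1$, each with at least one further factor $\Gamma_n^*$. Since
$\Delta$ raises the weight by at least one, the claim follows by induction.

By \eqref{tri}, $X_n^k\prec C\beta_n^{(k+1)/(m+1)}$ for $k<m$. Let $k\le m$, and
suppose that $(\Delta^l\Gamma)_n\prec C\beta_n^{(l+1)/(m+1)}$ for all $l<k$.
Separating the nonlinear terms that contain the top variable from the others, we get
\[
X_n^k-(\Delta^k\Gamma)_n\prec C\beta_n^{(k+1)/(m+1)}+C\eta\,s((\Delta^k\Gamma)_n).
\]
For $k<m$ the last term can be absorbed, and this continues the induction. For
$k=m$ we obtain
\[
\|Y-\Delta^m\Gamma\|_2\le C\|\beta\|_2+C\eta\|\Delta^m\Gamma\|_2 .
\]
Hence $\cL\le CE$ and $E\le C\|\Delta^m\Gamma\|_2^2+C\|\beta\|_2^2$. By Lemma
\ref{interp}, $E\le C\cL$. So again $\cL\asymp E\asymp\cA$.

The rank argument in Proposition \ref{fin} extends $\cH\asymp\cL$ to all finite
sequences. The first half of the proof of Theorem \ref{main} then gives
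$\cL\le C\cH$ in general.

For the converse, let $\cL(\Theta)<\infty$. Replacing every $\Gamma_n$ by
$\pi_k\Gamma_n\pi_k'$ does not increase $\cL$. The compressed parameters tend to
zero in a finite-dimensional space, so truncating them at $N$ changes $\cL$ by
$o(1)$. Apply Lemma \ref{lim}(a), first as $N\to\infty$ and then as $k\to\infty$.
\end{proof}

The bound $M\le2$ is sharp for each of the two implications. The following example
modifies the two-mode sequence of Yan \cite{Y2}.

\begin{example}\label{ex}
Let $Q=(1-z)^3(1-\ii z)^3$. Put $\rho_n=c(n+1)^{-1/7}$ and
\[
\Gamma_n=\rho_n(1+\ii^n)+\rho_n^3\bigl(\alpha(-\ii)^n+\alpha'(-1)^n\bigr),
\qquad n\ge0,
\]
where $c$ is so small that all $|\Gamma_n|<1$. We have $\rho\in\ell^8$. The
sequences $\rho^5$ and $\Delta\rho$ belong to $\ell^2$, while $\rho^3$ does not. So
$\cA<\infty$ if and only if $Y\in\ell^2$, and $\cL<\infty$ if and only if
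$\alpha=\alpha'=0$.

By \eqref{alg}, the linear and cubic parts $G_n$ and $G_n'$ of $\Theta_n$ satisfy
$G_n'=zG_{n+1}'-z\overline{\Gamma}_nG_nG_{n+1}$. For the sequence
$\omega_1^n+\omega_2^n=1+\ii^n$ this gives
\[
G_n'=-\sum_{a,b,l}\frac{\xi^n\omega_bz}{(1-\omega_az)(1-\omega_bz)(1-\xi z)},
\qquad \xi=\omega_a\omega_b\bar\omega_l .
\]
The functional $\ell_Q$ annihilates the terms with $\xi\in\{1,\ii\}$. The two
remaining terms have $a=b\ne l$, that is, $\xi=-\ii$ and $\xi=-1$. On them $\ell_Q$
is nonzero, because $Q(\bar\xi)\ne0$. Hence, modulo $\ell^2$,
\[
Y_n=\rho_n^3\bigl((\alpha Q^\#(-\ii)+k_1)(-\ii)^n+(\alpha'Q^\#(-1)+k_2)(-1)^n\bigr),
\qquad k_1k_2\ne0 .
\]
Choose $\alpha$ and $\alpha'$ so that both coefficients vanish. Then Theorem
\ref{main} gives $\cH<\infty$, although $\cL=\infty$. So Lukic's conditions are not
necessary. The choice $\alpha=\alpha'=0$ recovers Yan's conclusion that they are
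not sufficient.
\end{example}

\subsection{An exact formula for scalar functions}
\begin{theorem}\label{sos}
If $\Theta$ is a scalar Schur function and not a finite Blaschke product, then
\[
-\int|Q|^2\log(1-|\Theta|^2)=\sum_{n\ge-m}\sum_{j\ge1}\sum_{k=0}^{j-1}
\frac1j\bigl|\ell_Q(z^k\Theta_n^j)\bigr|^2 .
\]
The two sides may be infinite simultaneously.
\end{theorem}
\begin{proof}
If the left side is finite, then $\Gamma_n\to0$ by Theorem \ref{main}. If the right
side is finite, then again $\Gamma_n\to0$, because
$\ell_Q(z^m\Theta_n^j)=\Gamma_n^j$. In either case apply Proposition \ref{rule} to
$\Theta^{[N]}$. The $n$-th term on the right is a continuous function of
$\Gamma_n,\dots,\Gamma_{n+m}$ that vanishes at the origin. So Lemma \ref{lim}(b)
allows us to let $N\to\infty$.
\end{proof}

For $Q=1-z$ the $n$-th term equals
$|\Gamma_{n+1}-\Gamma_n|^2-2\log(1-|\Gamma_n|^2)-2|\Gamma_n|^2$, as in Simon's sum
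rule \cite[Section 2.8]{Si}.

\subsection{Decay of the shorted operators}
\begin{corollary}\label{short}
Let $\Theta\in\bS(\sM,\sN)$ and $\cH(\Theta)<\infty$. Then
\[
\bigl(D^2_{T_{\Theta,n}}\bigr)_\sM\ge\exp\bigl(-o(n^{M/(M+1)})\bigr)I,
\qquad n\to\infty .
\]
The exponent $M/(M+1)$ cannot be decreased.
\end{corollary}
\begin{proof}
By Theorem \ref{arl}, the left side is at least
$\prod_{k\le n}(1-\|\Gamma_k\|^2)\,I$. By Theorem \ref{main}, $\sup\|\Gamma_k\|<1$
and $\sum\|\Gamma_k\|^{2M+2}<\infty$. The estimate follows from H\"older's
inequality.

For sharpness choose $q$ with $m_q=M$, and take
$\Gamma_n=\frac12\omega_q^n(n+1)^{-a}$ with $\frac1{2M+2}<a<\frac12$. Theorem
\ref{lin}, applied to $(1-\omega_qz)^M$, gives $\cH(\Theta)<\infty$. The shorted
operator is at most $\exp(-cn^{1-2a})$, and $1-2a$ can be taken arbitrarily close
to $M/(M+1)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Arl} Yu.~Arlinski\u{\i}, \emph{Schur parameters, Toeplitz matrices, and
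Kre\u{\i}n shorted operators}, arXiv:1109.4020.
\bibitem{BC} M.~Bakonyi and T.~Constantinescu, \emph{Schur's Algorithm and Several
Applications}, Longman, 1992.
\bibitem{BD} R.~Bessonov and S.~Denisov, \emph{Zero sets, entropy, and pointwise
asymptotics of orthogonal polynomials}, J. Funct. Anal. 280 (2021).
\bibitem{Bh} R.~Bhatia, \emph{Matrix Analysis}, Springer, 1997.
\bibitem{BSZ} J.~Breuer, B.~Simon, and O.~Zeitouni, \emph{Large deviations and the
Lukic conjecture}, Duke Math. J. 167 (2018), 2857--2902.
\bibitem{DK} S.~Denisov and S.~Kupin, \emph{Asymptotics of the orthogonal
polynomials for the Szeg\H{o} class with a polynomial weight}, J. Approx. Theory
139 (2006), 8--28.
\bibitem{FF} C.~Foias and A.~E.~Frazho, \emph{The Commutant Lifting Approach to
Interpolation Problems}, Birkh\"auser, 1990.
\bibitem{GZ} L.~Golinskii and A.~Zlato\v{s}, \emph{Coefficients of orthogonal
polynomials on the unit circle and higher-order Szeg\H{o} theorems}, Constr.
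Approx. 26 (2007), 361--382.
\bibitem{He} L.~I.~Hedberg, \emph{On certain convolution inequalities}, Proc. Amer.
Math. Soc. 36 (1972), 505--510.
\bibitem{KS} R.~Killip and B.~Simon, \emph{Sum rules for Jacobi matrices and their
applications to spectral theory}, Ann. of Math. 158 (2003), 253--321.
\bibitem{Lu} M.~Lukic, \emph{On a conjecture for higher-order Szeg\H{o} theorems},
Constr. Approx. 38 (2013), 161--169.
\bibitem{P1} D.~Piao, \emph{A complete proof of the Simon--Lukic conjecture for
higher-order Szeg\H{o} theorems}, arXiv:2601.12332.
\bibitem{P2} D.~Piao, \emph{Necessary conditions for single-critical-point
higher-order Szeg\H{o} sum rules in OPUC}, arXiv:2605.06722.
\bibitem{Ro} A.~Rouault, \emph{A matrix version of a higher-order Szeg\H{o}
theorem}, arXiv:2006.03336.
\bibitem{Si} B.~Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1},
Amer. Math. Soc., 2005.
\bibitem{SZ} B.~Simon and A.~Zlato\v{s}, \emph{Higher-order Szeg\H{o} theorems with
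two singular points}, J. Approx. Theory 134 (2005), 114--129.
\bibitem{Su} D.~Suragan, \emph{The nonlinear Hausdorff--Young inequality},
arXiv:2608.15895.
\bibitem{Y1} J.~Yan, \emph{An algebra model for the higher-order sum rules},
Constr. Approx. 48 (2018), 453--471.
\bibitem{Y2} J.~Yan, \emph{A mixed-resonance counterexample to the Lukic
conjecture}, arXiv:2607.26419.
\end{thebibliography}
\end{document}
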